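\documentclass{article}
\usepackage{amssymb,amsmath,enumerate}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\Q{\mathbf{A}}
\def\Mm{\mathcal{M}}
\def\Ff{\mathcal{F}}
\def\Ww{\mathcal{W}}
\def\Aa{\mathcal{A}}
\def\Rr{\mathcal{R}}
\def\Uu{\mathcal{U}}
\def\Vv{\mathcal{V}}
\def\Xx{\mathcal{X}}
\def\Yy{\mathcal{Y}}
\def\Per{\operatorname{Per}}
\def\dist{\operatorname{dist}}
\def\Log{\operatorname{Log}}

\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\em Proof}\,:]}{\hfill$\Box$\endtrivlist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Uniform Approximation of Families by Complete Minimal Surfaces of Finite Total Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
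\maketitle

\begin{abstract}
Let $M$ be a finitely punctured compact Riemann surface and let $n\geq 3$. We prove that any family of nonflat conformal minimal immersions $M\to\R^n$, parametrized by a compact polyhedron, can be approximated by a family of complete ones with uniformly bounded total curvature and the same flux. The family can be kept fixed on a subpolyhedron where it already has these properties. As a consequence, the nonflat complete immersions of finite total curvature form an absolute neighborhood retract, homotopy equivalent to the space of all nonflat conformal minimal immersions. This answers questions of Alarc\'on, Forstneri\v c and L\'arusson.
\end{abstract}

\section{Introduction}\label{sec:intro}

Runge's theorem extends to families at almost no cost. Rational functions with poles in a given set form a vector space, so local approximations can be averaged by a partition of unity in the parameter. This fails as soon as the functions must satisfy a nonlinear condition, such as having no common zeros. Approximating a family then amounts to comparing the topology of a space of algebraic objects with that of a space of holomorphic ones. Segal's work on rational functions \cite{segal} is the model for such comparisons.

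In minimal surface theory, the algebraic objects are the complete surfaces of finite total curvature ({\em FTC} for short). Their Weierstrass data are meromorphic on a compactification \cite{chern-osserman}, and their conformal structures are of the following kind.

\begin{definition}
An open Riemann surface $M$ has finite conformal type if $M=M^c-\{E_1,\ldots,E_a\}$, where $M^c$ is a compact connected Riemann surface and $a\geq1$. The points $E_j$ are the ends of $M$.
\end{definition}

L\'opez \cite{lopez} proved the Runge theorem for these surfaces in $\R^3$. He approximates the spinorial data by meromorphic ones without creating common zeros, and then restores the periods by a finite dimensional algebraic deformation that keeps a pole at every end. Interpolation, higher codimension and nonorientable surfaces were treated in \cite{acl,al-mittag,al-nonor}. All these results approximate one surface at a time.

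Families are well understood when no condition is put on the total curvature. Forstneri\v c and L\'arusson \cite{fl} found the homotopy type of the space of nonflat conformal minimal immersions; for complete and for proper immersions see \cite{ala-strong,af-families}. The homotopy theory of FTC surfaces was begun by Alarc\'on, Forstneri\v c and L\'arusson \cite{afl}. The following notation is needed to describe their work.

Fix $M$ of finite conformal type and $n\geq 3$. Let $\Mm$ be the space of nonflat conformal minimal immersions $M\to\R^n$, and let $\Ff\subset\Mm$ consist of the complete ones of FTC. For a homomorphism $q:H_1(M,\Z)\to\R^n$, let $\Mm_q$ and $\Ff_q$ be the subspaces with flux $q$. Let $\Aa$ be the space of algebraic Weierstrass data on $M$, with no condition on the periods. All these spaces carry the compact-open topology.

It is proved in \cite{afl} that the natural maps $\Ff_0\to\Ff\to\Aa$ are weak homotopy equivalences. This does not identify the homotopy type of any of the three spaces. About the inclusion $\Ff\hookrightarrow\Mm$, it was only known to be surjective on path components \cite{ala-regular}. The introduction of \cite{afl} leaves three problems open.
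\begin{enumerate}[(1)]
\item Is $\Ff\hookrightarrow\Mm$ bijective on path components? More generally, is it a weak homotopy equivalence?
\item Are the maps $\Ff_0\to\Ff\to\Aa$ genuine homotopy equivalences?
\item Is $\Aa$ locally contractible? Does the same hold with any flexible cone in place of the null quadric?
\end{enumerate}

We answer all three affirmatively. The main result also controls the total curvature, which the compact-open topology does not bound.

\begin{quote}
{\bf Theorem I (Parametric Approximation Theorem): }{\em Let $P$ be a compact polyhedron and $Q\subset P$ a possibly empty subpolyhedron. Let $X_p\in\Mm$, $p\in P$, be a continuous family. Assume that the immersions $X_p$, $p\in Q$, are complete and have uniformly bounded total curvature.

Then, for any compact $K\subset M$ and any $\epsilon>0$, there is a continuous family $Y_p\in\Ff$, $p\in P$, with uniformly bounded total curvature, such that
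\begin{itemize}
\item $Y_p=X_p$ for all $p\in Q$,
\item $|Y_p-X_p|<\epsilon$ on $K$ for all $p\in P$, and
\item $Y_p$ and $X_p$ have the same flux for all $p\in P$.
\end{itemize}}
\end{quote}

It follows that all minimal surfaces on $M$ can be approximated at once.

\begin{quote}
{\bf Theorem II (Deformation Theorem): }{\em There is a homotopy $H_t:\Mm\to\Mm$, $t\in[0,1]$, such that $H_0$ is the identity and $H_t(X)$ is complete and of FTC for every $X\in\Mm$ and every $t>0$. The space $\Ff$ is an absolute neighborhood retract, and $\Ff\hookrightarrow\Mm$ is a homotopy equivalence. The same holds for $\Ff_q\subset\Mm_q$, for every $q$.}
\end{quote}

Thus $\Ff$ has the homotopy type of the space of maps from $M$ to the Stiefel manifold $V_2(\R^n)$. Two members of $\Ff$ that are regularly homotopic as smooth immersions can be joined by a path in $\Ff$ with bounded total curvature (Corollary \ref{co:groups}). We do not claim that the total curvature stays constant along such a path. Problems (2) and (3) are settled by Theorem \ref{th:cones} and Corollary \ref{co:genuine}.

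The proof follows the plan of \cite{lopez}, with the spinors moved by algebraic shears. The difficulty is that two algebraic data which are close on a large compact set may be unrelated near the ends. In $\R^3$, the segment joining their spinors may then contain pairs with common zeros. The new step, Lemma \ref{lem:contract}, joins such data exactly and with bounded degree. It factors the data near each end through a polynomial map, rescales this map, and glues the result back.

Several tools are borrowed. Lemma \ref{lem:follow} is a form of the homotopy approximation theorem of Gromov and Forstneri\v c \cite{gromov,forstneric}, and Lemma \ref{lem:period} is the period domination of \cite{lopez,af-null}. Lemma \ref{lem:split} is a variant of the Cartan and Birkhoff factorizations \cite{ps}. For maps from an affine curve to a semisimple group, a related comparison of algebraic and continuous maps is due to Teleman \cite{teleman}.

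Section \ref{sec:pre} collects facts on Riemann surfaces and retracts, and Section \ref{sec:rep} deals with Weierstrass data and their deformations. Theorem I is proved in Subsection \ref{subsec:main}. Theorem II and the version for cones are obtained in Subsection \ref{subsec:general}.

\section{Preliminaries on Riemann surfaces and retracts}\label{sec:pre}

\subsection{Riemann surfaces of finite conformal type}

Let $\nu$ be the genus of $M^c$, let $E=\{E_1,\ldots,E_a\}$, and let $b=2\nu+a-1$ be the first Betti number of $M$. Fix pairwise disjoint coordinate discs $\{|w|<1\}$ centered at the ends; the letter $w$ denotes the coordinate in each of them. For $0<r<1$, let $K_r$ be the complement in $M^c$ of the discs $\{|w|<r\}$. These compact sets exhaust $M$ as $r\to0$.

Let $\Rr$ be the algebra of holomorphic functions on $M$ that are meromorphic on $M^c$. We use the Runge--Mergelyan theorem in the following form \cite{bishop,royden}. If $K\subset M$ is compact and $M-K$ has no relatively compact components, then every function continuous on $K$ and holomorphic in its interior is a uniform limit on $K$ of functions in $\Rr$.

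\begin{lemma}\label{lem:runge}
Let $P$ be a compact metric space and $Q\subset P$ a closed set. Let $f_p$, $p\in P$, be a continuous family of holomorphic functions on a neighborhood of $K_r$, with $f_p=0$ for $p\in Q$. For any $\epsilon>0$ there is a continuous family $\tilde f_p$ in a finite dimensional subspace of $\Rr$ such that $|\tilde f_p-f_p|<\epsilon$ on $K_r$ and $\tilde f_p=0$ for $p\in Q$.
\end{lemma}
\begin{proof}
Cover $P$ by finitely many open sets on each of which $f_p|_{K_r}$ varies by less than $\epsilon/2$. To a set meeting $Q$ assign the function $0$. To any other set assign a function in $\Rr$ that is $\epsilon/2$-close on $K_r$ to one of its members. Average with a partition of unity.
\end{proof}

Given $r$, we cover $M^c$ by the open sets
\begin{equation}\label{eq:cover}
\Omega_1=M^c-\bigcup\{|w|\leq r/2\},\qquad \Omega_2=\bigcup\{|w|<r\},
\end{equation}
and write $\Omega_0=\Omega_1\cap\Omega_2$. Notice that $K_r\subset\Omega_1$ and $\overline{\Omega}_1=K_{r/2}$. As usual, $H^\infty$ denotes the Banach space of bounded holomorphic functions.

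\begin{lemma}\label{lem:cousin}
For large $\ell$, the operator $H^\infty(\Omega_1)\times H^\infty(\Omega_2)\to H^\infty(\Omega_0)$ given by $(f_1,f_2)\mapsto f_1-w^{-\ell}f_2$ has a bounded linear right inverse.
\end{lemma}
\begin{proof}
For large $\ell$ one has $H^1(M^c,\mathcal{O}(\ell E))=0$. Hence any $f\in H^\infty(\Omega_0)$ equals $f_1-w^{-\ell}f_2$ with $f_i$ holomorphic on $\Omega_i$. Near $\partial\Omega_1\subset\Omega_2$ the function $w^{-\ell}f_2$ is bounded, so $f_1$ is bounded. In the same way $f_2$ is bounded. The operator is therefore onto. Its kernel is $H^0(M^c,\mathcal{O}(\ell E))$, which has finite dimension and so has a closed complement.
\end{proof}

\subsection{Absolute neighborhood retracts}

We abbreviate absolute neighborhood retract (for metric spaces) to ANR, and recall the following from \cite{hu}.
\begin{enumerate}[(R1)]
\item Open subsets and retracts of an ANR are ANRs. A metric space covered by open ANRs is an ANR. Every ANR has the homotopy type of a CW complex.
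\item An ANR is locally contractible: every neighborhood $\Uu$ of a point contains a neighborhood $\Vv$ whose inclusion in $\Uu$ is null-homotopic.
\item Let $\Phi$ be a map from a compact space to an ANR and let $\epsilon>0$. Any map close enough to $\Phi$ is joined to $\Phi$ by a homotopy that stays $\epsilon$-close to $\Phi$ and is stationary where the two maps agree.
\end{enumerate}

A subset $\Yy\subset\Xx$ is {\em homotopy dense} if there is a homotopy $H_t:\Xx\to\Xx$ with $H_0$ the identity and $H_t(\Xx)\subset\Yy$ for $t>0$. In this case $H_1$ is a homotopy inverse of the inclusion. Let $\D^k$ denote the closed $k$-ball.

\begin{theorem}[Toru\'nczyk \cite{tor}]\label{th:tor}
Let $\Xx$ be an ANR and $\Yy\subset\Xx$. Suppose that for every open $\Uu\subset\Xx$ and every $k\geq0$, each map $(\D^k,\partial\D^k)\to(\Uu,\Uu\cap\Yy)$ is homotopic, through such maps of pairs, to a map into $\Uu\cap\Yy$. Then $\Yy$ is homotopy dense in $\Xx$, and $\Yy$ is an ANR.
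\end{theorem}

\begin{corollary}\label{co:concat}
Let $\Xx$ be an ANR and $\Yy\subset\Xx$. Suppose that for every map $\Phi:\D^k\to\Xx$, $k\geq 0$, there are maps $\Phi_j:\D^k\to\Yy$, and homotopies in $\Yy$ from $\Phi_j$ to $\Phi_{j+1}$ which converge uniformly to $\Phi$ as $j\to\infty$. Then $\Yy$ is a homotopy dense ANR in $\Xx$.
\end{corollary}
\begin{proof}
Let $\Phi$ map $(\D^k,\partial\D^k)$ to $(\Uu,\Uu\cap\Yy)$. Discarding finitely many terms, we may assume that all the homotopies lie in $\Uu$. Run the $j$-th one as $t$ decreases from $1/j$ to $1/(j+1)$, and take $\Phi$ at $t=0$. This is a continuous homotopy with values in $\Uu\cap\Yy$ for $t>0$, so Theorem \ref{th:tor} applies.
\end{proof}

\section{Analytic representations of minimal surfaces}\label{sec:rep}

Write $z\cdot z'=\sum z_jz_j'$ for $z,z'\in\C^n$, and let $\Q=\{z\neq0\;:\;z\cdot z=0\}$ be the punctured null quadric. Fix a nowhere vanishing holomorphic $1$-form $\vartheta$ on $M$. Let $\Ww$ be the space of holomorphic $\C^n$-valued $1$-forms $\phi$ on $M$ such that $\phi/\vartheta$ takes values in $\Q$. We put $\|\phi\|_K=\sup_K|\phi/\vartheta|$ and fix a standard metric $\dist$ for the compact-open topology of $\Ww$. The space $\Aa\subset\Ww$ consists of the forms that are meromorphic on $M^c$. A form $\phi$ is {\em nonflat} if $[\phi]:M\to\mathbb{CP}^{n-1}$ is not constant. This is an open condition.

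\begin{definition}
A family in $\Aa$ is tame if it is continuous and the orders of its poles at the ends are uniformly bounded.
\end{definition}

Choose smooth Jordan curves $c_1,\ldots,c_b$, meeting only at a point $x_0$, whose union is a deformation retract of $M$. Set
$$\Per\phi=\Big(\int_{c_j}\phi\Big)_{j=1,\ldots,b}\in\C^{nb}.$$
The Weierstrass representation $X\mapsto(X(x_0),2\partial X)$ is a homeomorphism from $\Mm$ onto the product of $\R^n$ with the set of nonflat $\phi\in\Ww$ such that $\operatorname{Re}\Per\phi=0$. The flux of $X$ is $\operatorname{Im}\Per\phi$.

By \cite{chern-osserman}, $X$ lies in $\Ff$ if and only if $\phi=2\partial X$ lies in $\Aa$ and has a pole at every end. If the poles have orders $m_1,\ldots,m_a$, the total curvature is
\begin{equation}\label{eq:tc}
-2\pi\Big(2\nu-2+\sum_{j=1}^a m_j\Big).
\end{equation}
Hence a continuous family in $\Ff$ has bounded total curvature exactly when its Weierstrass data are tame.

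We need two known facts about $\Ww$.
\begin{enumerate}[(W1)]
\item $\Ww$ is an ANR. Indeed, the holomorphic maps from an affine algebraic manifold to an Oka manifold form an ANR \cite{larusson}, and $\Q$ is Oka because it is homogeneous.
\item Every path component of $\Ww$ meets $\Aa$. Indeed, every continuous section of the bundle of null forms is homotopic to an algebraic one (\cite{ala-regular}, see also \cite[Section 2]{afl}), and by the Oka principle homotopic holomorphic sections are joined by a path in $\Ww$.
\end{enumerate}

\subsection{Algebraic shears}

Let $G=SO(n,\C)$. Its Lie algebra $\mathfrak{g}$ is semisimple, so it has a basis $B_1,\ldots,B_m$ of nilpotent matrices. Define
$$S:\C^m\to G,\qquad S(\xi)=\exp(\xi_1B_1)\cdots\exp(\xi_mB_m).$$
The entries of $S(\xi)$ and $S(\xi)^{-1}$ are polynomials in $\xi$. The map $S$ is biholomorphic near $0$, and we call its local inverse $\Log$. If $\phi\in\Aa$ and $\xi\in\Rr^m$, then $S(\xi)\phi\in\Aa$.

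For $n=3$, write $\phi=\big(\frac12(s_1^2-s_2^2),\frac i2(s_1^2+s_2^2),s_1s_2\big)$ in terms of spinors, as in \cite{lopez}. In a suitable basis, each factor of $S(\xi)$ is then a shear $(s_1,s_2)\mapsto(s_1+\xi_is_2,s_2)$. It cannot create common zeros, however large $\xi_i$ is near the ends.

For $v\cdot v\neq0$, let $\rho_v(x)=x-2\frac{x\cdot v}{v\cdot v}v$ be the reflection in $v$. If $y,z,z'\in\Q$ satisfy $y\cdot z\neq0$ and $y\cdot z'\neq 0$, then $\rho_{z-y}(z)=y$ and $\rho_{y-z'}(y)=z'$. Therefore
\begin{equation}\label{eq:T}
T_y(z,z'):=\rho_{y-z'}\,\rho_{z-y}\in G\quad\text{satisfies}\quad T_y(z,z')z=z',\quad T_y(z,z)=I,
\end{equation}
and it is holomorphic in its three arguments.

\begin{lemma}\label{lem:connect}
Let $\phi_p\in\Ww$ be a continuous family over a compact metric space, and let $\Omega\subset M$ be open and relatively compact. There is a continuous, uniformly bounded family of holomorphic maps $y_p:\Omega\to\Q$ with $y_p\cdot\phi_p/\vartheta=1$. Consequently, there is $\delta>0$ such that every holomorphic null form $\psi$ on $\Omega$ with $\|\psi-\phi_p\|_\Omega<\delta$ can be written as
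$$\psi=S(\xi)\phi_p,\qquad \xi=\Log T_{y_p}(\phi_p/\vartheta,\psi/\vartheta).$$
Here $\xi\in H^\infty(\Omega)^m$ depends continuously on $(p,\psi)$ and vanishes when $\psi=\phi_p$.
\end{lemma}
\begin{proof}
Put $f_p=\phi_p/\vartheta$. The components of $f_{p_0}$ have no common zeros, so $\chi\cdot f_{p_0}=1$ for some holomorphic $\chi:M\to\C^n$. For $p$ near $p_0$, the map $\chi/(\chi\cdot f_p)$ solves the corresponding equation near $\overline{\Omega}$. A partition of unity gives a continuous family $\chi_p$ with $\chi_p\cdot f_p=1$. Take $y_p=\chi_p-\frac12(\chi_p\cdot\chi_p)f_p$. The rest follows from \eqref{eq:T} and compactness.
\end{proof}

\begin{lemma}\label{lem:split}
Fix $r$, let $\Omega_i$ be as in \eqref{eq:cover}, and let $\ell$ be as in Lemma \ref{lem:cousin}.
\begin{enumerate}[(a)]
\item Every holomorphic $g:\Omega_0\to G$ uniformly close enough to $I$ factors as $g=S(w^{-\ell}\xi_2)^{-1}S(\xi_1)$, with $\xi_i\in H^\infty(\Omega_i)^m$.
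\item Every holomorphic $g:\{r/2<|w|<r\}\to G$ uniformly close enough to $I$ factors as $g=S(\eta_2)^{-1}S(\eta_1)$. Here $\eta_2$ is bounded and holomorphic on $\{|w|<r\}$, $\eta_1$ is bounded and holomorphic on $\{r/2<|w|\leq\infty\}$, and $\eta_1(\infty)=0$.
\end{enumerate}
The maps $\xi_i$ and $\eta_i$ depend continuously on $g$ in the supremum norms, and they vanish for $g=I$.
\end{lemma}
\begin{proof}
The map $(\xi_1,\xi_2)\mapsto\Log\big(S(w^{-\ell}\xi_2)^{-1}S(\xi_1)\big)$ between Banach spaces is holomorphic near $0$. Its differential at $0$ is $(\xi_1,\xi_2)\mapsto\xi_1-w^{-\ell}\xi_2$, which has a bounded right inverse by Lemma \ref{lem:cousin}. The implicit function theorem gives (a). In (b) the differential is $(\eta_1,\eta_2)\mapsto\eta_1-\eta_2$, which is an isomorphism by the Laurent decomposition.
\end{proof}

\subsection{The period operator}

\begin{lemma}\label{lem:period}
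Let $\phi_p\in\Ww$ be a continuous family of nonflat forms over a compact metric space. There are a finite dimensional subspace $W\subset\Rr^m$, constants $\delta,C>0$, and a continuous map $\xi=\xi(p,\psi,v)\in W$, defined for $\dist(\psi,\phi_p)<\delta$ and $|v-\Per\phi_p|<\delta$, such that
$$\Per\big(S(\xi)\psi\big)=v\qquad\text{and}\qquad|\xi|\leq C\,|v-\Per\psi|.$$
\end{lemma}
\begin{proof}
Let $\phi$ be nonflat. We first show that the differential at $0$ of $\xi\mapsto\Per(S(\xi)\phi)$ maps $\Rr^m$ onto $\C^{nb}$. Otherwise there are $v_1,\ldots,v_b\in\C^n$, not all zero, with
$$\sum_j\int_{c_j}f\;v_j\cdot B\phi=0\qquad\text{for all }f\in\Rr,\ B\in\mathfrak{g}.$$
By the Runge--Mergelyan theorem, this holds for all continuous $f$ on $\bigcup c_j$. Hence $v_j\cdot B\phi=0$ along $c_j$ for all $B$. For $z\in\Q$ one has $\mathfrak{g}z=\{x:x\cdot z=0\}$, whose annihilator is $\C z$. So if $v_j\neq0$, then $[\phi]=[v_j]$ along $c_j$, and $\phi$ is flat. This is a contradiction.

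By compactness, one finite dimensional $W$ is mapped onto $\C^{nb}$ for every $\phi_p$. Choose right inverses $L_p:\C^{nb}\to W$ depending continuously on $p$. The polynomial map $x\mapsto\Per(S(L_px)\psi)$ depends continuously on $(p,\psi)$, and its differential at $0$ is the identity when $\psi=\phi_p$. For small $\delta$, its differential is therefore within $1/2$ of the identity on a fixed ball about $0$. After shrinking $\delta$, the contraction principle gives a unique $x$ in this ball that is mapped to $v$. It depends continuously on $(p,\psi,v)$, and $|x|\leq2|v-\Per\psi|$. Put $\xi=L_px$.
\end{proof}

\section{Approximation of families by complete minimal surfaces with FTC}\label{sec:appro}

The proof of Theorem I has three phases.
\begin{enumerate}[(I)]
\item {\em First phase:} A homotopy of Weierstrass data that starts at a tame family can be followed approximately by tame families (Lemma \ref{lem:follow}).
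\item {\em Second phase:} A tame family close to one algebraic form can be contracted exactly to that form (Lemma \ref{lem:contract}). This gives Theorem I for Weierstrass data, with no period conditions (Proposition \ref{pro:data}).
\item {\em Third phase:} We create poles at all the ends and restore the periods.
\end{enumerate}

\subsection{Proof of the Parametric Approximation Theorem}\label{subsec:main}

\subsubsection{Following a homotopy with algebraic data.}

\begin{lemma}\label{lem:follow}
Let $P$ be a compact metric space, and let $\phi_{p,t}\in\Ww$, $(p,t)\in P\times[0,1]$, be a continuous family such that $\phi_{p,0}$ is a tame family in $\Aa$. For any $\epsilon>0$ there is a tame family $\psi_{p,t}\in\Aa$ with $\psi_{p,0}=\phi_{p,0}$ and $\dist(\psi_{p,t},\phi_{p,t})<\epsilon$.
\end{lemma}
\begin{proof}
It suffices to approximate on a given $K_r$. Apply Lemma \ref{lem:connect} to the family $\phi_{p,t}$ and a neighborhood $\Omega$ of $K_r$. For a fine subdivision $0=t_0<\cdots<t_l=1$, we get continuous families $\xi^i_{p,t}\in H^\infty(\Omega)^m$ such that
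$$\phi_{p,t}=S(\xi^i_{p,t})\,\phi_{p,t_{i-1}}\quad\text{for }t\in[t_{i-1},t_i],\qquad \xi^i_{p,t_{i-1}}=0.$$
Extend $\xi^i_{p,t}$ by $0$ for $t\leq t_{i-1}$ and by $\xi^i_{p,t_i}$ for $t\geq t_i$. Then, on $\Omega$ and for all $t$,
$$\phi_{p,t}=S(\xi^l_{p,t})\cdots S(\xi^1_{p,t})\,\phi_{p,0}.$$
Use Lemma \ref{lem:runge} to replace each $\xi^i_{p,t}$ by a close family in a finite dimensional subspace of $\Rr^m$, vanishing for $t=0$. The same formula now defines $\psi_{p,t}$ on $M$. This family is tame because $S$ is polynomial.
\end{proof}

Taking for $P$ a point and using (W2), we see that $\Aa$ is dense in $\Ww$.

\subsubsection{Contracting algebraic data without losing control of the degree.}

The next lemma is the key step.

\begin{lemma}\label{lem:contract}
Let $\phi^0\in\Aa$, and let $\Uu$ be a neighborhood of $\phi^0$ in $\Ww$. There are a neighborhood $\Uu_0$ of $\phi^0$ and a continuous map
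$$\Gamma:(\Uu_0\cap\Aa)\times[0,1]\to\Uu\cap\Aa,\qquad \Gamma(\phi,1)=\phi,\quad\Gamma(\phi,0)=\phi^0,$$
such that $\Gamma(\phi_p,t)$ is tame in $(p,t)$ whenever $\phi_p$ is tame.
\end{lemma}
\begin{proof}
At each end write $\phi^0=w^ku(w)\,dw$, where $k\in\Z$ and $u$ is holomorphic with $z_0:=u(0)\in\Q$. Choose $y\in\Q$ with $y\cdot z_0\neq0$, and set $h(w)=T_y(z_0,u(w))$. Then $h$ is a holomorphic map into $G$ near $w=0$, and
$$\phi^0=w^k\,h(w)z_0\,dw.$$
The objects $k$, $z_0$, $y$ and $h$ depend on the end.

Fix $r$ so small that each $h$ is holomorphic near $\{|w|\leq r\}$ and that $\Uu$ contains $\{\|\phi-\phi^0\|_{K_r}<\epsilon\}$ for some $\epsilon>0$. Let $\Omega_i$ be as in \eqref{eq:cover}. We take
$$\Uu_0=\{\phi\in\Ww\;:\;\|\phi-\phi^0\|_{K_{r/2}}<\delta\}$$
with $\delta$ small. Below, {\em close} means that the difference tends to $0$ with $\delta$, uniformly in $\phi\in\Uu_0\cap\Aa$ and $t\in[0,1]$. We deform $\phi$ separately on $\Omega_1$ and on $\Omega_2$, and then glue.

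\medskip
{\em Step 1: the compact part.} By Lemma \ref{lem:connect}, $\phi=S(\xi)\phi^0$ on $\Omega_1$ with $\xi$ close to $0$. Put
$$\kappa_t=S(t\xi)\phi^0.$$
These are nowhere vanishing null forms on $\Omega_1$, close to $\phi^0$, with $\kappa_0=\phi^0$ and $\kappa_1=\phi$.

\medskip
{\em Step 2: the ends.} Fix an end and write $\phi=w^kh(w)F(w)\,dw$ there. The map $F:\{0<|w|<r\}\to\Q$ is meromorphic at $0$, and it is close to $z_0$ on the annulus $\{r/2<|w|<r\}$. Apply Lemma \ref{lem:split}(b) to $T_y(z_0,F)$. We obtain $\eta_1$ and $\eta_2$, close to $0$, with
$$S(\eta_1)z_0=S(\eta_2)F\quad\text{on the annulus}.$$
In the variable $\zeta=1/w$, the left side is holomorphic for $|\zeta|<2/r$ and the right side for $|\zeta|>1/r$. Together they define an entire map
$$\Pi:\C\to\Q.$$
Since $\eta_2$ is holomorphic at $w=0$, the map $\Pi$ is a polynomial whose degree is at most the pole order of $F$. Moreover, $\Pi(0)=z_0$, and $\Pi$ is close to $z_0$ on $\{|\zeta|<2/r\}$. Now set
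\begin{equation}\label{eq:rescale}
\lambda_t=w^k\,h(w)\,S\big(t\eta_2(w)\big)^{-1}\,\Pi(t/w)\,dw,\qquad 0<|w|<r.
\end{equation}
Doing this at every end, we obtain null forms $\lambda_t$ on $\Omega_2-E$ with the following properties.
\begin{itemize}
\item $\lambda_0=\phi^0$ and $\lambda_1=\phi$.
\item $\lambda_t$ has no zeros, because $\Pi$ has none in $\C$.
\item $\lambda_t$ is meromorphic at each end, and its pole order is at most the larger of those of $\phi$ and $\phi^0$.
\item $\lambda_t$ is close to $\phi^0$ on $\Omega_0$, because $|t/w|<2/r$ there.
\end{itemize}

\medskip
{\em Step 3: gluing.} Let $y^0$ be the map given by Lemma \ref{lem:connect} for $\phi^0$ and $\Omega_0$. Then $g=T_{y^0}(\kappa_t/\vartheta,\lambda_t/\vartheta)$ is close to $I$ on $\Omega_0$, and $g\kappa_t=\lambda_t$. Factor $g$ by Lemma \ref{lem:split}(a), and define
$$\Gamma(\phi,t)=\begin{cases}S(\xi_1)\,\kappa_t&\text{on }\Omega_1,\\ S(w^{-\ell}\xi_2)\,\lambda_t&\text{on }\Omega_2-E.\end{cases}$$
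The two expressions agree on $\Omega_0$. They define a null form on $M$ with no zeros that is meromorphic at the ends, so $\Gamma(\phi,t)\in\Aa$. Its pole orders exceed those of $\lambda_t$ by at most $\ell\deg S$, which proves the assertion on tameness.

For $t=0$ and $t=1$ we have $\kappa_t=\lambda_t$ on $\Omega_0$. Then $g=I$ and $\xi_1=\xi_2=0$, so $\Gamma(\phi,0)=\phi^0$ and $\Gamma(\phi,1)=\phi$. On $K_r\subset\Omega_1$ the form $\Gamma(\phi,t)$ is close to $\phi^0$, so it lies in $\Uu$ if $\delta$ is small.

It remains to check continuity. The maps $\xi$, $\eta_1$ and $\eta_2$ depend continuously on $\phi$ in the supremum norms. The two formulas for $\Pi$ show that it depends continuously on $\phi$, uniformly on compact subsets of $\C$. By \eqref{eq:rescale}, $\lambda_t$ is continuous in $(\phi,t)$, uniformly on $\Omega_0$ and on compact subsets of $\Omega_2-E$. Hence $\xi_1$, $\xi_2$ and $\Gamma$ are continuous.
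\end{proof}

The neighborhood $\Uu_0$ depends on $\phi^0$, and it may shrink as the degree of $\phi^0$ grows. The first phase removes this dependence.

\begin{lemma}\label{lem:fill}
Let $\phi\in\Ww$, and let $\Uu$ be an open neighborhood of $\phi$. There is a neighborhood $\Vv\subset\Uu$ of $\phi$ such that, for all $k\geq1$, every tame map $\partial\D^k\to\Vv\cap\Aa$ extends to a tame map $\D^k\to\Uu\cap\Aa$.
\end{lemma}
\begin{proof}
By (W1) and (R2), there is a neighborhood $\Vv$ whose inclusion in $\Uu$ is null-homotopic. Choose $\phi^0\in\Vv\cap\Aa$. The inclusion is then homotopic in $\Uu$ to the constant map $\phi^0$. Let $\Uu_0$ be given by Lemma \ref{lem:contract} for $\phi^0$ and $\Uu$.

A tame map $\partial\D^k\to\Vv\cap\Aa$ is thus joined to $\phi^0$ by a homotopy in $\Uu$. By Lemma \ref{lem:follow}, we can follow this homotopy by a tame one so closely that it stays in $\Uu$ and ends in $\Uu_0$. We then finish the contraction with $\Gamma$.
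\end{proof}

\begin{proposition}\label{pro:data}
Let $(P,Q)$ be as in Theorem I. Let $\phi_p\in\Ww$, $p\in P$, be a continuous family whose restriction to $Q$ is a tame family in $\Aa$. For any $\epsilon>0$ there is a tame family $\psi_p\in\Aa$, $p\in P$, with $\psi_p=\phi_p$ for $p\in Q$ and $\dist(\psi_p,\phi_p)<\epsilon$ for all $p$.
\end{proposition}
\begin{proof}
The set $\{\phi_p:p\in P\}$ is compact. By Lemma \ref{lem:fill} and a Lebesgue number argument, for each $\eta>0$ there is $\delta(\eta)\in(0,\eta)$ with the following property. For every $p$, any tame map of a sphere into the $\delta(\eta)$-ball about $\phi_p$ extends to a tame map of the ball into the $\eta$-ball about $\phi_p$.

Let $d=\dim P$. Put $\epsilon_d=\epsilon/2$ and $\epsilon_{j-1}=\delta(\epsilon_j)/3$ for $j=d,\ldots,1$. Triangulate $(P,Q)$ so finely that $\phi_p$ varies by less than $\epsilon_0$ on each simplex. Put $\psi_p=\phi_p$ on $Q$. We extend $\psi$ over the $j$-skeleton by induction, keeping $\dist(\psi_p,\phi_p)<2\epsilon_j$ there.

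For the vertices, use the density of $\Aa$. Now let $\sigma\not\subset Q$ be a simplex of dimension $j\geq1$, and pick $p_\sigma\in\sigma$. On $\partial\sigma$ we have
$$\dist(\psi_p,\phi_{p_\sigma})<2\epsilon_{j-1}+\epsilon_0\leq\delta(\epsilon_j).$$
Hence $\psi$ has a tame extension to $\sigma$ within $\epsilon_j$ of $\phi_{p_\sigma}$, and so within $2\epsilon_j$ of $\phi_p$. There are finitely many simplices, so the resulting family is tame.
\end{proof}

\subsubsection{Creating the ends and solving the period problem.}

Let $X_p$ be as in Theorem I, and put $\phi_p=2\partial X_p$. By \eqref{eq:tc}, this family is tame over $Q$. Let $W$ be given by Lemma \ref{lem:period} for the family $\phi_p$. Let $\ell_0\geq0$ bound the pole orders of the entries of $S(\xi)^{-1}$ for all $\xi\in W$.

Use Proposition \ref{pro:data} to choose a tame family $\psi_p$, equal to $\phi_p$ over $Q$, and so close to $\phi_p$ that every $\psi_p$ is nonflat. Let $d\geq2$ bound its pole orders. A nonzero meromorphic $1$-form with poles only at the ends, of order at most $d$, vanishes at each end to order at most $d'=2\nu-2+ad$.

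Choose a nilpotent $B\in\mathfrak{g}$ whose kernel contains only one null line. For odd $n$, take a principal nilpotent element; it has a single Jordan block. For even $n$, take a principal nilpotent element of $\mathfrak{so}(n-1,\C)\subset\mathfrak{g}$; its kernel is the orthogonal sum of a null line and a non-null line. Since $\psi_p$ is nonflat, $B\psi_p\not\equiv0$ for every $p$.

By Riemann--Roch, there is $f\in\Rr$ with a pole of order greater than $d+d'+\ell_0$ at every end. Let $\tau:P\to[0,1]$ be continuous with zero set exactly $Q$. For a small constant $\eta>0$, set
$$\psi'_p=\exp\big(\eta\,\tau(p)fB\big)\psi_p=\sum_{j\geq0}\frac{(\eta\,\tau(p)f)^j}{j!}B^j\psi_p.$$
This is a tame family. It equals $\phi_p$ over $Q$, and it tends to $\psi_p$ uniformly in $p$ as $\eta\to0$.

Let $p\notin Q$, and let $J\geq1$ be the largest index with $B^J\psi_p\not\equiv0$. At an end where $f$ has a pole of order $k$, the $J$-th term has a pole of order at least $Jk-d'$. The earlier terms have poles of order at most $(J-1)k+d$, which is smaller. Therefore
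\begin{equation}\label{eq:poles}
\text{for $p\notin Q$, the form $\psi'_p$ has a pole of order greater than $\ell_0$ at every end.}
\end{equation}

If $\psi_p$ is close enough to $\phi_p$ and $\eta$ is small enough, Lemma \ref{lem:period} allows us to define
$$\xi_p=\xi(p,\psi'_p,\Per\phi_p)\in W,\qquad \hat\phi_p=S(\xi_p)\psi'_p.$$
The family $\hat\phi_p$ is tame and $\Per\hat\phi_p=\Per\phi_p$. By the estimate in that lemma, $\hat\phi_p$ is as close to $\phi_p$ as we wish, and in particular it is nonflat.

For $p\in Q$ we have $\xi_p=0$, so $\hat\phi_p=\phi_p$. For $p\notin Q$, the form $\hat\phi_p$ has a pole at every end. Indeed, if it were holomorphic at some end, then $\psi'_p=S(\xi_p)^{-1}\hat\phi_p$ would have a pole of order at most $\ell_0$ there, contradicting \eqref{eq:poles}. Hence
$$Y_p(x)=X_p(x_0)+\operatorname{Re}\int_{x_0}^x\hat\phi_p$$
is a well defined continuous family in $\Ff$. It has the flux of $X_p$, equals $X_p$ over $Q$, and approximates $X_p$ on $K$. Its total curvature is bounded by \eqref{eq:tc}. This proves Theorem I. \hfill$\Box$

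\subsection{Global and general versions of the theorem}\label{subsec:general}

\begin{lemma}\label{lem:anr}
The spaces $\Mm$ and $\Mm_q$ are ANRs.
\end{lemma}
\begin{proof}
For $\Mm$ and $\Mm_0$ this is in \cite{fl}; the following argument covers every $q$. Each of these spaces is homeomorphic to $\R^n\times\mathcal{Z}$, where $\mathcal{Z}$ is the set of nonflat $\phi\in\Ww$ with $\Per\phi$ in a real affine subspace $\Lambda\subset\C^{nb}$. Let $\pi$ be the orthogonal projection onto $\Lambda$.

Given $\phi\in\mathcal{Z}$, apply Lemma \ref{lem:period} to this single form with $v=\pi(\Per\psi)$. The map $R(\psi)=S(\xi)\psi$ sends a small open neighborhood $\Vv$ of $\phi$ in $\Ww$ into $\mathcal{Z}$, and it is the identity on $\Vv\cap\mathcal{Z}$. So $\Vv\cap\mathcal{Z}$ is a retract of the open set $R^{-1}(\Vv)\subset\Ww$. Now apply (W1) and (R1).
\end{proof}

\noindent{\em Proof of Theorem II}\,: Let $\Phi:\D^k\to\Mm$ be continuous. Theorem I with $Q=\emptyset$ gives maps $\Phi_j:\D^k\to\Ff$, each with bounded total curvature, converging uniformly to $\Phi$. By Lemma \ref{lem:anr} and (R3), for large $j$ there are homotopies in $\Mm$ from $\Phi_j$ to $\Phi_{j+1}$ that converge uniformly to $\Phi$. Apply Theorem I to them, with $P=\D^k\times[0,1]$ and $Q=\D^k\times\{0,1\}$. We obtain homotopies in $\Ff$ with the same ends and the same limit, and Corollary \ref{co:concat} concludes the proof. Theorem I preserves the flux, so the argument also works inside $\Mm_q$. \hfill$\Box$

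\medskip
Let $\Ff^d\subset\Ff$ be the set of immersions with total curvature at least $-2\pi d$.

\begin{corollary}\label{co:groups}
\begin{enumerate}[(i)]
\item $\Ff$ is homotopy equivalent to the space of continuous maps $M\to V_2(\R^n)$. It is path connected for $n\geq4$. For $n=3$ it has $2^b$ path components, each homotopy equivalent to $SO(3)\times(\Omega\mathbb{S}^3)^b$.
\item For every $k\geq0$ and every base point in $\Ff$, the natural maps $$\varinjlim_d\pi_k(\Ff^d)\to\pi_k(\Ff)\to\pi_k(\Mm)$$ are bijective.
\item Two members of $\Ff$ are joined by a path in some $\Ff^d$ if and only if they are regularly homotopic as smooth immersions.
\end{enumerate}
\end{corollary}
\begin{proof}
By \cite{fl}, the map $X\mapsto2\partial X/\vartheta$ is a homotopy equivalence from $\Mm$ to the space of continuous maps $M\to\Q$. The quadric $\Q$ retracts onto $V_2(\R^n)$, which is $SO(3)$ for $n=3$ and is simply connected for $n\geq4$. Since $M$ retracts onto a bouquet of $b$ circles, (i) follows from Theorem II.

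In (ii), the second map is bijective by Theorem II. The composite is onto by Theorem I, applied to a sphere with $Q$ its base point, together with (R3). It is injective by Theorem I, applied to a based homotopy with $Q$ the union of its two ends and the track of the base point.

Finally, a regular homotopy gives a homotopy of the tangent frames $M\to V_2(\R^n)$ determined by $\vartheta$. So regularly homotopic members of $\Ff$ lie in one path component of $\Mm$, and (iii) follows from (ii) with $k=0$.
\end{proof}

We turn to general cones. Let $A\subset\C^n-\{0\}$, where now $n\geq2$, be the punctured cone over a connected projective manifold. Following \cite{afl}, we call $A$ {\em flexible} if finitely many vector fields with algebraic flows $\C\times A\to A$ span its tangent space at every point. Define $\Aa_A\subset\Ww_A$ as before, with $A$ in place of $\Q$. A flexible cone is an Oka manifold, so $\Ww_A$ is an ANR by \cite{larusson}. The union $\Ww_A'$ of the path components of $\Ww_A$ that meet $\Aa_A$ is open, so it is an ANR too. No bound on the degree is claimed in the next result.

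\begin{theorem}\label{th:cones}
If $A$ is flexible, then $\Aa_A$ is homotopy dense in $\Ww_A'$. In particular, $\Aa_A$ is an ANR and is locally contractible.
\end{theorem}
\begin{proof}
Let $Z\to M$ be the bundle of $A$-valued covectors, whose holomorphic sections form $\Ww_A$. We first build an algebraic spray on $Z$, as in \cite{gromov,afl}. Cover $M$ by finitely many sets $\{f\neq0\}$, $f\in\Rr$, each carrying an algebraic $1$-form $\theta$ without zeros or poles. Write one of the given flows as a finite sum
$$\varphi_t(z)=z+\sum_{j\geq1,\ l\in\Z}t^j\Psi_{jl}(z),$$
with $\Psi_{jl}$ regular on $A$ and homogeneous of degree $l$. Over $\{f\neq0\}$, consider the flow $z\theta\mapsto\varphi_{tf^\mu}(z)\theta$. In a frame $\lambda\theta$ that is regular near a zero of $f$, it reads
$$z\mapsto z+\sum t^jf^{j\mu}\lambda^{l-1}\Psi_{jl}(z).$$
For large $\mu$ it therefore extends algebraically to $Z$, as the identity over the zeros of $f$. Composing all these flows gives a fibre preserving algebraic map $s:Z\times\C^N\to Z$. It satisfies $s(\cdot,0)=\mathrm{id}$, and its differential $D$ in the $\C^N$ direction at $0$ is onto the vertical tangent space.

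Next, the last assertion of Lemma \ref{lem:connect} holds with $s(\phi_p,\xi)$ in place of $S(\xi)\phi_p$. To see this, put $f_p=\phi_p/\vartheta$ and regard $D$ along $\phi_p$ as a surjection $D_p$ from $M\times\C^N$ onto $f_p^*TA\subset M\times\C^n$. By Cartan's Theorem B, there is a holomorphic $N\times n$ matrix function $L$ on $M$ with $D_{p_0}L=\mathrm{id}$ on $f_{p_0}^*TA$. For $p$ near $p_0$, the map $D_pL$ is an automorphism of $f_p^*TA$ near $\overline{\Omega}$, so $L(D_pL)^{-1}$ is a right inverse of $D_p$. A partition of unity gives a continuous family $L_p$ of holomorphic right inverses. The inverse function theorem, applied to $v\mapsto s(\phi_p,L_pv)$, now provides $\xi$.

The proof of Lemma \ref{lem:follow} therefore applies. It shows that any homotopy $\D^k\times[0,1]\to\Ww_A$ starting in $\Aa_A$ can be approximated by a homotopy in $\Aa_A$ with the same initial map.

Let $\Phi:\D^k\to\Ww_A'$ be continuous. By (R3), there are $\delta_j\in(0,2^{-j})$ such that any map $\delta_j$-close to $\Phi$ is joined to $\Phi$ within distance $2^{-j}$. Since $\Phi$ is homotopic to a constant map into $\Aa_A$, there is $\Phi_1:\D^k\to\Aa_A$ that is $\delta_1$-close to $\Phi$. Suppose that $\Phi_j:\D^k\to\Aa_A$ is $\delta_j$-close to $\Phi$. Follow its short homotopy to $\Phi$ by a homotopy in $\Aa_A$, with error less than $\delta_{j+1}$. This homotopy stays within $2^{1-j}$ of $\Phi$, and it ends at a map $\Phi_{j+1}$ that is $\delta_{j+1}$-close to $\Phi$. Corollary \ref{co:concat} completes the proof.
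\end{proof}

\begin{corollary}\label{co:genuine}
For every $n\geq3$, the maps $\Ff_0\hookrightarrow\Ff\stackrel{\partial}{\longrightarrow}\Aa\hookrightarrow\Ww$ are homotopy equivalences.
\end{corollary}
\begin{proof}
The quadric $\Q$ is flexible, by means of the flows $\exp(tB_i)$. Theorem \ref{th:cones} and (W2) show that $\Aa$ is an ANR and that the last map is a homotopy equivalence. The first two maps are weak homotopy equivalences by \cite[Theorem 1.1]{afl}. The spaces $\Ff_0$ and $\Ff$ are ANRs by Theorem II, so (R1) and Whitehead's theorem finish the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acl} A. Alarc\'on, I. Castro-Infantes and F. J. L\'opez, {\em Interpolation and optimal hitting for complete minimal surfaces with finite total curvature}. Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{af-null} A. Alarc\'on and F. Forstneri\v c, {\em Null curves and directed immersions of open Riemann surfaces}. Invent. Math. 196 (2014), 733--771.

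\bibitem{af-families} A. Alarc\'on and F. Forstneri\v c, {\em Families of proper minimal surfaces}. arXiv:2605.19883.

\bibitem{afl} A. Alarc\'on, F. Forstneri\v c and F. L\'arusson, {\em Isotopies of complete minimal surfaces of finite total curvature}. arXiv:2406.04767.

\bibitem{ala-strong} A. Alarc\'on and F. L\'arusson, {\em A strong parametric h-principle for complete minimal surfaces}. J. Geom. Anal. 35 (2025).

\bibitem{ala-regular} A. Alarc\'on and F. L\'arusson, {\em Regular immersions directed by algebraically elliptic cones}. Preprint (2023).

\bibitem{al-mittag} A. Alarc\'on and F. J. L\'opez, {\em Algebraic approximation and the Mittag-Leffler theorem for minimal surfaces}. Anal. PDE 15 (2022), 859--890.

\bibitem{al-nonor} A. Alarc\'on and F. J. L\'opez, {\em Complete non-orientable minimal surfaces of finite total curvature: Approximation and interpolation}. arXiv:2610.08163.

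\bibitem{bishop} E. Bishop, {\em Subalgebras of functions on a Riemann surface}. Pacific J. Math. 8 (1958), 29--50.

\bibitem{chern-osserman} S. S. Chern and R. Osserman, {\em Complete minimal surfaces in euclidean $n$-space}. J. Analyse Math. 19 (1967), 15--34.

\bibitem{forstneric} F. Forstneri\v c, {\em Holomorphic flexibility properties of complex manifolds}. Amer. J. Math. 128 (2006), 239--270.

\bibitem{fl} F. Forstneri\v c and F. L\'arusson, {\em The parametric h-principle for minimal surfaces in $\R^n$ and null curves in $\C^n$}. Comm. Anal. Geom. 27 (2019), 1--45.

\bibitem{gromov} M. Gromov, {\em Oka's principle for holomorphic sections of elliptic bundles}. J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem{hu} S.-T. Hu, {\em Theory of retracts}. Wayne State University Press, Detroit, 1965.

\bibitem{larusson} F. L\'arusson, {\em Absolute neighbourhood retracts and spaces of holomorphic maps from Stein manifolds to Oka manifolds}. Proc. Amer. Math. Soc. 143 (2015), 1159--1167.

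\bibitem{lopez} F. J. L\'opez, {\em Uniform approximation by complete minimal surfaces of finite total curvature in $\R^3$}. Trans. Amer. Math. Soc. 366 (2014), 6201--6227.

\bibitem{ps} A. Pressley and G. Segal, {\em Loop groups}. Oxford University Press, 1986.

\bibitem{royden} H. L. Royden, {\em Function theory on compact Riemann surfaces}. J. Analyse Math. 18 (1967), 295--327.

\bibitem{segal} G. Segal, {\em The topology of spaces of rational functions}. Acta Math. 143 (1979), 39--72.

\bibitem{teleman} C. Teleman, {\em Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}. Invent. Math. 134 (1998), 1--57.

\bibitem{tor} H. Toru\'nczyk, {\em Concerning locally homotopy negligible sets and characterization of $l_2$-manifolds}. Fund. Math. 101 (1978), 93--110.

\end{thebibliography}

\end{document}
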